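# Comparing cdh- and ldh-cohomology: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the ldh-cohomology of a henselian valuation ring, with coefficients in an arbitrary presheaf of $\mathbb Z_{(l)}$-modules, by an explicit Galois-theoretic complex. This characterises, over any quasi-compact quasi-separated base, the presheaves whose cdh- and ldh-cohomologies agree. We deduce Kelly's comparison theorem without his condition (G2), without hypotheses on the base, and with invariance under universal homeomorphisms replaced by a necessary condition on fields. We show that his condition (G1) can be weakened but not deleted. We also prove the comparison for $K$-theory sheaves over any base on which $l$ is invertible.

## 1. Introduction

Fix a prime $l$, put $\Lambda=\mathbb Z_{(l)}$, and let $S$ be a quasi-compact quasi-separated scheme. Let $\mathrm{Sch}_S$ be the category of separated, finitely presented $S$-schemes. The ldh-topology is generated by the cdh-topology and the finite locally free morphisms of constant degree prime to $l$.

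A *presheaf* is a presheaf of $\Lambda$-modules on $\mathrm{Sch}_S$ taking finite disjoint unions to products. We extend presheaves to rings over $S$ by filtered colimits (§2). An *hvr* is a henselian valuation ring; fields are included. We say that $F$ **satisfies comparison** if
$$H^n_{\rm cdh}(X,F_{\rm cdh})\longrightarrow H^n_{\rm ldh}(X,F_{\rm ldh})$$
is bijective for all $X\in \mathrm{Sch}_S$ and all $n\geq 0$.

### Previous results

Kelly proved comparison for presheaves with transfers, and for presheaves with traces under further hypotheses [K12, Ch. 3], [K17]. One such set of hypotheses, over a perfect field of characteristic different from $l$, is nil-invariance together with homotopy invariance and transfers on smooth schemes. He later proved the following.

**Theorem (Kelly [K19]).** *Let $S$ be separated, noetherian, finite dimensional and of characteristic $p>0$, with $p\ne l$. Let $F$ be a presheaf with traces that is invariant under universal homeomorphisms. Suppose that for every finite rank hvr $V$ over $S$:*

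* **(G1)** *$F(V)\to F(\operatorname{Frac}V)$ is injective;*
* **(G2)** *$F(V)\to F(V/\mathfrak p)$ is surjective for every prime $\mathfrak p$.*

*Then $F$ satisfies comparison.*

The later work I know of verifies these hypotheses in examples. Kelly and Morrow [KM] proved (G1) for the $K$-theory of valuation rings containing a field. Condition (G2) was one motivation for the Milnor excision theorems of Elmanto, Hoyois, Iwasa and Kelly [EHIK1, EHIK2]. There is also a related comparison of the cdh- and éh-topologies for étale sheaves [EM, Thm. A.4]. In [K19, §6] Kelly remarks that he knows no proof avoiding (G1), and that it is unclear why the condition should be involved.

### New results

Let $V$ be an hvr over $S$ with fraction field $K$. For a reduced integral extension $D$ of $K$, not necessarily a field, let $V_D$ be the integral closure of $V$ in $D$.

Let $K^\natural$ be the perfect closure of $K$ if $\operatorname{char}K\neq l$, and let $K^\natural=K$ if $\operatorname{char}K=l$. Put $V^\natural=V_{K^\natural}$. Let $M/K^\natural$ be the fixed field of a Sylow pro-$l$ subgroup of the absolute Galois group of $K^\natural$. With tensor products over $K^\natural$, form the *normalised Čech complex*
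$$C^\bullet(V,F)=\big[\,F(V_M)\to F(V_{M\otimes M})\to F(V_{M\otimes M\otimes M})\to\cdots\big],$$
starting in degree $0$. Write $H^n_{\rm ldh}(V,F)$ for the value at $V$ of the presheaf $H^n_{\rm ldh}(-,F_{\rm ldh})$.

**Theorem A.** *For every presheaf $F$ and every hvr $V$ over $S$,*
$$H^n_{\rm ldh}(V,F)\cong H^n\big(C^\bullet(V,F)\big),$$
*compatibly with the maps from $F(V)$ in degree $0$. Hence $F$ satisfies comparison if and only if $0\to F(V)\to C^\bullet(V,F)$ is exact for every hvr $V$ over $S$.*

For presheaves with traces this criterion can be evaluated. An *order* in a nonzero finite étale $K$-algebra $E$ is a finite $V$-subalgebra that spans $E$. Consider two more conditions, where $V$ runs over the hvrs over $S$.

* **(Bir)** For orders $A\subset A'$ in such an $E$, and $a\in F(A)$, we have $\operatorname{Tr}_{A'/V}(a|_{A'})=\operatorname{Tr}_{A/V}(a)$.
* **(G0)** The map $F(V)\to\prod_{\mathfrak p\in\operatorname{Spec}V}F(\kappa(\mathfrak p)_{\rm perf})$ is injective, and $F(C)\to F(C_{\rm red})$ is bijective for each finite algebra $C$ over a perfect field over $S$.

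From now on (G1) is required for hvrs of any rank. For noetherian $S$ this changes nothing, because every hvr over $S$ is a filtered union of finite rank hvrs over $S$ [K19, App. A].

**Theorem B.** *Let $F$ be a presheaf with traces.*

1. *If (Bir) holds, then $H^0_{\rm ldh}(V,F)=F(V^\natural)$ and $H^n_{\rm ldh}(V,F)=0$ for $n>0$. So $F$ satisfies comparison if and only if $F(V)\to F(V^\natural)$ is bijective for every hvr $V$ over $S$.*
2. *Each of (G1) and (G0) implies (Bir).*
3. *If (G1) holds, then $F$ satisfies comparison if and only if $F(K)\to F(K_{\rm perf})$ is bijective for every field $K$ over $S$ of positive characteristic different from $l$.*

Part 3 contains Kelly's theorem, with (G2) and all of his hypotheses on $S$ removed. Over a $\mathbb Z_{(l)}$-scheme, traces and (G1) alone suffice.

If $F$ has traces and is invariant under universal homeomorphisms, parts 1 and 2 show that (G1) can be weakened to injectivity of $F(V)\to\prod_{\mathfrak p}F(\kappa(\mathfrak p))$. They also explain the role of (G1): it makes the trace independent of the choice of an order.

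The next two theorems describe what happens with no injectivity hypothesis.

**Theorem C.** *Let $S$ be a $\mathbb Z_{(l)}$-scheme, and let $F$ be a presheaf with étale traces. Then*
$$H^n_{\rm cdh}(X,F_{\rm ldh})\cong H^n_{\rm ldh}(X,F_{\rm ldh})$$
*for all $X$ and $n$. In particular, $F$ satisfies comparison if and only if $F_{\rm cdh}=F_{\rm ldh}$.*

**Theorem D.** *Let $p\neq l$ be a prime and $S=\operatorname{Spec}\overline{\mathbb F}_p[[t]]$. There is a presheaf $\Phi$ satisfying every hypothesis of Kelly's theorem except (G1), for which the comparison map on $S$ is not surjective in degree $0$ or in degree $1$. Moreover,*
$$H^1_{\rm ldh}(S,\Phi_{\rm ldh})\ne0=H^1_{\rm cdh}(S,\Phi_{\rm ldh}).$$

So (G1) cannot be deleted from Kelly's theorem, and Theorem C fails in characteristic $p\ne l$.

Finally, we give an application that includes mixed characteristic and uses no case of Gersten's conjecture.

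**Theorem E.** *If $l$ is invertible on $S$, the algebraic $K$-theory presheaves $\mathsf K_q\otimes\Lambda$, $q\geq0$, satisfy comparison. If $S$ is also noetherian and finite dimensional, then $\mathsf{KH}\otimes\Lambda$ satisfies ldh-hyperdescent on $\mathrm{Sch}_S$.*

**Method and credits.** The normalised Čech nerve need not be an ldh-hypercover. We show that its linearisation nevertheless gives a resolution, using the Brauer construction from modular representation theory [Br].

The reduction to hvrs, and the approximation of non-finite normalisations by "pseudo-normalisations", come from [K19]. Condition (Bir) is in the spirit of the conditions (Tri) of [K12]. The complex $C^\bullet(V,F)$ is a profinite version of a Čech complex for Balmer's sipp topology [Ba]. Its contraction by traces is the usual acyclicity argument for Mackey functors, as in [JM].

## 2. Preliminaries

**Limits.** A *ring over $S$* is a ring $R$ with a morphism $\operatorname{Spec}R\to S$ that factors through an affine open. Write $R=\varinjlim R_i$ with $\operatorname{Spec}R_i\in\mathrm{Sch}_S$, and set $F(R)=\varinjlim F(R_i)$. This is independent of choices and exact in $F$. It commutes with filtered colimits and finite products of rings.

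Objects and morphisms of $\mathrm{Sch}_R$ descend to some $R_i$. So do finite composites of generating covers, and finitely presented universal homeomorphisms. See [EGA, §8], [EHIK1, §2.1] and [K19, App. B].

**Points.** By [GK, Thms. 2.3, 2.6] (see [EHIK1, §2.1] for this generality), the points of the cdh-topos are the functors $F\mapsto F(V)$ for hvrs $V$ over $S$. They form a conservative family, and $F(V)=F_{\rm cdh}(V)$.

Call a field *$l$-special* if it has no nontrivial finite extension of degree prime to $l$. Equivalently, its absolute Galois group is pro-$l$, and it is perfect or has characteristic $l$. Algebraic extensions of $l$-special fields are $l$-special. The field $M$ of §1 is $l$-special.

The points of the ldh-topos are the hvrs $W$ with $l$-special fraction field, and they form a conservative family [GK]. Indeed, these are exactly the hvrs over which every finite free algebra of rank prime to $l$ has a section, and conservativity is Deligne's theorem.

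**Lemma 1.** *If $H^n_{\rm ldh}(V,F)=0$ for all hvrs $V$ over $S$ and all $n>0$, then $H^*_{\rm cdh}(X,F_{\rm ldh})=H^*_{\rm ldh}(X,F_{\rm ldh})$ for all $X$. The presheaf $F$ satisfies comparison if and only if this vanishing holds and $F(V)\to H^0_{\rm ldh}(V,F)$ is bijective for all $V$.*

*Proof.* Let $F_{\rm ldh}\to I^\bullet$ be an injective resolution in ldh-sheaves of $\Lambda$-modules. Then $H^n_{\rm ldh}(V,F)=H^n(I^\bullet(V))$. Each $I^n$ is also injective as a cdh-sheaf, because sheafification is exact.

The vanishing says that $I^\bullet$ is a cdh-resolution of $F_{\rm ldh}$. The condition in degree $0$ says that $F_{\rm cdh}=F_{\rm ldh}$. Conversely, comparison gives both conditions on evaluating at $V$. ∎

**Valuation theory.** We use the following standard facts [EP, Chs. 3–5]. Let $V$ be an hvr with fraction field $K$ and residue field $k$.

* **(V1)** Finitely generated torsion-free $V$-modules are free. Each $V_{\mathfrak p}$ is an hvr. If $L/K$ is an algebraic field extension, then $V_L$ is an hvr of the same rank. If $L/K$ is finite, so are the residue extensions at all primes.
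* **(V2)** Let $L/K$ be finite Galois with group $G$. The residue extension $k_L/k$ is normal, and $G\to\operatorname{Aut}(k_L/k)$ is onto. Its kernel is the inertia group $N$. The ramification group $N_1\subset N$ is normal in $G$, and $N/N_1$ is abelian. The group $N_1$ is trivial if $\operatorname{char}k=0$ and is a $p$-group if $\operatorname{char}k=p$. If $N_1=1$, then $k_L/k$ is separable. If $N=1$, then $V_D$ is finite étale over $V$ for every intermediate field $D$.

We also use an elementary observation.

* **(V3)** If $L$ is the Galois closure of a separable extension $E/K$ of degree prime to $l$, then $\operatorname{Gal}(L/K)$ has no nontrivial normal $l$-subgroup.

Indeed, such a subgroup lies in every Sylow $l$-subgroup. It therefore lies in every conjugate of $\operatorname{Gal}(L/E)$, and these intersect trivially.

## 3. Proof of Theorem A

For a finite separable field extension $E/K$, put
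$$C^n(E/V,F)=F(V_{E^{\otimes(n+1)}}),$$
with tensor products over $K$ and the Čech differential. If $K=K^\natural$, then
$$C^\bullet(V,F)=\varinjlim_{E\subset M}C^\bullet(E/V,F),\tag{1}$$
and every $E$ occurring here has degree prime to $l$.

Semi-simplicial objects have face maps only. Call a semi-simplicial set $Y_\bullet$ *acyclic* if the augmented chain complex $\Lambda[Y_\bullet]\to\Lambda\to0$ is exact.

**Lemma 2.** *Let $V$ be an hvr over $S$, and let $Y_\bullet$ be a semi-simplicial $V$-scheme with each $Y_n$ finite and finitely presented. Suppose that $Y_\bullet(\Omega)$ is acyclic for every $l$-special field $\Omega$ over $V$. Then $0\to I(V)\to I(Y_\bullet)$ is exact for every injective ldh-sheaf $I$ of $\Lambda$-modules on $\mathrm{Sch}_S$.*

*Proof.* Extend $I$ by filtered colimits to a presheaf $I_V$ on $\mathrm{Sch}_V$. Consider a finite composite of generating covers in $\mathrm{Sch}_V$. Its augmented Čech complex with values in $I_V$ is a filtered colimit of augmented Čech complexes of $I$, so it is exact. Thus $I_V$ is a sheaf, and it has no higher cohomology on any object, by [St, Tag 03F9].

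Let $W$ be an hvr over $V$ with $l$-special fraction field $\Omega$. Since $Y_n$ is finite over $V$ and $W$ is integrally closed, $Y_n(W)=Y_n(\Omega)$. Checking on these points shows that the free sheaves $\Lambda[Y_\bullet]$ resolve $\Lambda$ on $\mathrm{Sch}_V$. This gives a spectral sequence
$$E_1^{n,q}=H^q_{\rm ldh}(Y_n,I_V)\Longrightarrow H^{n+q}_{\rm ldh}(\operatorname{Spec}V,I_V).$$
It is concentrated in $q=0$, and its abutment is $I(V)$ in degree $0$. The lemma follows. ∎

**Lemma 3.** *Let $G$ be a finite group, $N$ a normal subgroup, and $Q$ an $l$-subgroup of $G/N$. Let $X$ be a finite $G$-set of cardinality prime to $l$. Then $(N\backslash X^{\bullet+1})^Q$ is acyclic.*

*Proof.* The augmented complex $\mathbb F_l[X^{\bullet+1}]$ has the $G$-equivariant contraction
$$(x_0,\dots,x_n)\longmapsto |X|^{-1}\sum_{x\in X}(x,x_0,\dots,x_n).$$
Taking $N$-coinvariants gives a $G/N$-equivariant contraction of the augmented complex $\mathbb F_l[N\backslash X^{\bullet+1}]$.

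Now apply the additive functor on $\mathbb F_l[Q]$-modules
$$\operatorname{Br}_Q(U)=U^Q\Big/\sum_{Q'\subsetneq Q}\operatorname{tr}_{Q'}^Q(U^{Q'}).$$
For a finite $Q$-set $Y$, the natural map $\mathbb F_l[Y^Q]\to\operatorname{Br}_Q(\mathbb F_l[Y])$ is bijective. To see this, note that the orbit sums form a basis of the invariants. The sum over an orbit with more than one element is a trace from a proper subgroup. Every trace from a proper subgroup has coefficient zero at each fixed point.

Hence the augmented complex $\Lambda[(N\backslash X^{\bullet+1})^Q]$ is exact modulo $l$. Its terms are finite free $\Lambda$-modules, so it is exact by Nakayama's lemma. ∎

**Lemma 4.** *Let $V$ be an hvr with fraction field $K$, and let $E/K$ be a separable field extension of degree prime to $l$. For every $l$-special field $\Omega$ over $V$, the semi-simplicial set $\operatorname{Hom}_V(V_{E^{\otimes(\bullet+1)}},\Omega)$ is acyclic.*

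*Proof.* Localising at the kernel of $V\to\Omega$, we may assume that this map factors through the residue field $k$. Let $L$ be the Galois closure of $E$, with group $G$ and inertia group $N$. Put $X=\operatorname{Hom}_K(E,L)$.

Fix a $V$-homomorphism $\tau:V_L\to\overline\Omega$ to an algebraic closure of $\Omega$. Its image is separable over $\Omega$. If $\operatorname{char}k\ne l$, this holds because $\Omega$ is perfect. If $\operatorname{char}k=l$, then $N_1=1$ by (V2) and (V3), so $k_L/k$ is separable.

By (V2), the $V$-homomorphisms $V_L\to\overline\Omega$ are the maps $\tau g$ with $g\in G$. Two of them, $\tau g$ and $\tau g'$, are equal exactly when $Ng=Ng'$.

For a finite étale $K$-algebra $D$ split by $L$, composition with $\tau$ gives a natural map
$$N\backslash\operatorname{Hom}_K(D,L)\longrightarrow\operatorname{Hom}_V(V_D,\overline\Omega).\tag{2}$$
We claim that it is bijective. We may take $D=L^H$ for a subgroup $H$. Surjectivity holds because a map to $\overline\Omega$ extends along the integral extension $V_D\subset V_L$. If $\tau g$ and $\tau g'$ agree on $V_D$, then (V2) for $L/D$ gives $\tau g'=\tau gh$ with $h\in H$. So $g'\in NgH$, which proves injectivity.

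The pro-$l$ group $\operatorname{Aut}(\overline\Omega/\Omega)$ maps continuously to $G/N$ by the rule $\gamma\tau=\tau\rho(\gamma)$. Let $Q$ be its image, an $l$-group. By the separability proved above, a homomorphism in (2) takes values in $\Omega$ exactly when it is Galois invariant. Therefore
$$\operatorname{Hom}_V(V_{E^{\otimes(\bullet+1)}},\Omega)\cong(N\backslash X^{\bullet+1})^Q,$$
and Lemma 3 applies. ∎

**Proposition 5.** *Let $V$ be an hvr over $S$, let $E/K$ be a separable field extension of degree prime to $l$, and let $I$ be an injective ldh-sheaf of $\Lambda$-modules. Then $0\to I(V)\to C^\bullet(E/V,I)$ is exact.*

*Proof.* Put $B^n=V_{E^{\otimes(n+1)}}$. These rings need not be finite over $V$, so we approximate them.

Let $K_\alpha$ run through the relative algebraic closures in $K$ of its finitely generated subfields, and put $V_\alpha=V\cap K_\alpha$. The ring $V_\alpha$ is henselian, because a root supplied by Hensel's lemma in $V$ is algebraic over $K_\alpha$. It has finite rank, because $K_\alpha$ has finite transcendence degree over the prime field. It need not be a ring over $S$.

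For large $\alpha$, the extension $E$ descends to a separable extension $E_\alpha/K_\alpha$ of the same degree. Choose these compatibly, and define $B^\bullet_\alpha$ from $E_\alpha$ and $V_\alpha$ in the same way as $B^\bullet$. Then $B^\bullet=\varinjlim B_\alpha^\bullet$ and $V=\varinjlim V_\alpha$, so
$$B^\bullet=\varinjlim_\alpha V\otimes_{V_\alpha}B_\alpha^\bullet.$$
It suffices to show, for fixed $\alpha$, that $0\to I(V)\to I(V\otimes_{V_\alpha}B^\bullet_\alpha)$ is exact.

By (V1), $B^n_\alpha$ has finitely many primes, and their residue fields are finite over those of $V_\alpha$. Choose a finite set $T_n\subset B_\alpha^n$ with two properties:

* for any two distinct primes, some element of $T_n$ lies in exactly one of them;
* the image of $T_n$ generates each of these residue extensions.

Let $A\subset B^n_\alpha$ be a finite $V_\alpha$-subalgebra containing $T_n$. The map $\operatorname{Spec}B_\alpha^n\to\operatorname{Spec}A$ is surjective by lying over. It is injective, with trivial residue extensions, by the choice of $T_n$. So $A$ and $B^n_\alpha$ have the same points with values in any field. Also $A$ is free over $V_\alpha$, hence finitely presented.

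Consider the semi-cosimplicial subalgebras $A^\bullet\subset B_\alpha^\bullet$ such that each $A^n$ is finite over $V_\alpha$ and contains $T_n$. They form a directed system with union $B^\bullet_\alpha$. Indeed, given any finite subsets of the $B^n_\alpha$, one constructs such an $A^\bullet$ containing them by induction on $n$. At each step one adjoins the finitely many coface images of the preceding algebra.

By Lemma 4 for $V_\alpha$, each $\operatorname{Spec}(V\otimes_{V_\alpha}A^\bullet)$ satisfies the hypothesis of Lemma 2. Apply that lemma and pass to the colimit. ∎

**Proof of Theorem A.** Choose an injective resolution $F_{\rm ldh}\to I^\bullet$, and put $R^n=V_{M^{\otimes(n+1)}}$. We compute the cohomology of the first-quadrant double complex $I^q(R^n)$ in two ways.

*Step 1: $I^q(V)=I^q(V^\natural)$.* We may assume that $K$ has characteristic $p>0$ with $p\neq l$. Let $A\subset V^\natural$ be a finite $V$-subalgebra. It has exactly one $V$-homomorphism to any perfect field over $V$, and all $l$-special fields over $V$ are perfect. Lemma 2, applied to the constant semi-simplicial scheme $\operatorname{Spec}A$, gives $I^q(V)=I^q(A)$. Now take the colimit over $A$.

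*Step 2: $I^q(R^\bullet)$ resolves $I^q(V)$.* This follows from Step 1, formula (1), and Proposition 5 for $V^\natural$.

*Step 3: $I^\bullet(R^n)$ resolves $F(R^n)$.* Let $P$ be a cohomology presheaf of the complex $0\to F\to I^\bullet$. It is additive, and it vanishes on hvrs with $l$-special fraction field. We must show that $P(R^n)=0$.

The ring $D=M^{\otimes(n+1)}$ is a filtered union of finite products of fields. So $\operatorname{Spec}D$ is profinite, and its residue fields are algebraic over $M$, hence $l$-special. For $x\in\operatorname{Spec}D$ we have
$$\varinjlim_e R^n[1/e]=V_{\kappa(x)},$$
where $e$ runs over the idempotents of $D$ with $e(x)=1$. Thus each element of $P(R^n)$ vanishes over a clopen neighbourhood of each $x$. By compactness and additivity it is zero.

Steps 2 and 3 give quasi-isomorphisms
$$I^\bullet(V)\longrightarrow\operatorname{Tot}I^\bullet(R^\bullet)\longleftarrow C^\bullet(V,F),$$
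compatible with the maps from $F(V)$. This proves the formula. The criterion follows from Lemma 1. ∎

## 4. Proofs of Theorems B and C

We use only the following part of a trace structure. For every ring $R$ over $S$, and every $R$-algebra $A$ that is free of finite rank $d\ge1$, there is a homomorphism $\operatorname{Tr}_{A/R}:F(A)\to F(R)$. These maps commute with base change, are transitive, and satisfy
$$\operatorname{Tr}_{A/R}(a|_A)=da,\qquad \operatorname{Tr}_{A_1\times A_2/R}(a_1,a_2)=\operatorname{Tr}_{A_1/R}(a_1)+\operatorname{Tr}_{A_2/R}(a_2).$$
*Étale traces* means the same data for étale $A/R$ only.

Kelly's traces on $\mathrm{Sch}_S$ induce such data by passage to the limit [K19, App. B]. His additivity axiom is stated for disjoint unions of morphisms, but it implies ours. Indeed, by symmetry the trace for $R\to R^n$ has the form $(a_i)\mapsto\alpha_n(\sum a_i)$. Transitivity and his additivity axiom give $\alpha_3=\alpha_2$. The degree axiom gives $n\alpha_n=n$. Hence $\alpha_2=3\alpha_3-2\alpha_2=\mathrm{id}$.

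**Lemma 6.** *Let $E/K$ be a separable field extension of degree $d$ prime to $l$, and let $m\in\{0,1\}$. Suppose that for $D=E^{\otimes n}$, $n\geq m$, we are given maps*
$$t_D:F(V_{E\otimes D})\to F(V_D).$$
*Assume they are natural for $K$-algebra maps between these $D$, and that $t_D\circ\mathrm{res}=d$. Then $0\to F(V)\to C^\bullet(E/V,F)$ is exact if $m=0$. It is exact in positive degrees if $m=1$.*

*Proof.* Put $C^{-1}=F(V)$, and let $h=d^{-1}t_{E^{\otimes n}}:C^n\to C^{n-1}$ for $n\geq m$. The hypotheses give $h\partial^0=\mathrm{id}$ and $h\partial^{i+1}=\partial^ih$ for the cofaces $\partial^i$. So $h\delta+\delta h=\mathrm{id}$ on $C^n$ for $n\geq m$, where $\delta$ is the differential. If $m=0$, then also $h\delta=\mathrm{id}$ on $C^{-1}$. ∎

**Proof of Theorem B(1).** Since $C^\bullet(V,F)=C^\bullet(V^\natural,F)$, we may assume $V=V^\natural$.

Let $E$ be any nonzero finite étale $K$-algebra. Its orders are free of rank $\dim_KE$, and they form a directed system with union $V_E$. By (Bir), their traces define a map
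$$t_{E/V}:F(V_E)\to F(V),\qquad t_{E/V}\circ\mathrm{res}=\dim_KE.$$

Let $D/K$ be a finite separable field extension. If $A$ is an order in $E$, then $A\otimes_VV_D$ is an order in $E\otimes D$ over $V_D$. Base change for traces therefore gives
$$\mathrm{res}\circ t_{E/V}=t_{E\otimes D/V_D}\circ\mathrm{res}.\tag{3}$$

For $D$ a product of fields, define $t_D=t_{E\otimes D/V_D}$ factor by factor. Formula (3), applied over each field factor, shows that $t_D$ is natural in $D$. Lemma 6 with $m=0$ and formula (1) show that $C^\bullet(V,F)$ resolves $F(V)$. Apply Theorem A. ∎

**Proof of Theorem B(2).** Let $A\subset A'$ be orders in $E$, and let $a\in F(A)$. Both traces in (Bir) restrict to $\operatorname{Tr}_{E/K}(a|_E)$ in $F(K)$. So (G1) implies (Bir).

Now assume (G0). It suffices to compare the traces after base change to a perfect field $\Omega$ over $V$. Put $C=A\otimes_V\Omega$ and $C'=A'\otimes_V\Omega$. Let $e_j$ be the primitive idempotents of $C$.

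Since $\Omega$ is perfect, the local ring $e_jC$ contains a coefficient field $k_j\supset\Omega$. By (G0), the image of $a$ in $F(e_jC)$ comes from some $a_j\in F(k_j)$. By the trace axioms, the two traces become
$$\sum_j\dim_{k_j}(e_jC)\operatorname{Tr}_{k_j/\Omega}(a_j)\quad\text{and}\quad\sum_j\dim_{k_j}(e_jC')\operatorname{Tr}_{k_j/\Omega}(a_j).$$

It remains to compare dimensions. Let $b_1,\dots,b_d$ be a basis of $A$. The characteristic polynomials of $\sum x_ib_i$ on $A$ and on $A'$ have coefficients in $V[x_1,\dots,x_d]$. They are equal, because they agree over $K$. Specialising the $x_i$ shows that $e_j$ has the same characteristic polynomial on $C$ and on $C'$. Hence $e_jC$ and $e_jC'$ have the same dimension. ∎

**Proof of Theorem B(3).** Fields are hvrs, so the condition is necessary by parts 1 and 2.

Conversely, assume the condition, and let $V$ have characteristic $p>0$ with $p\neq l$. The map $F(V)\to F(V^\natural)$ is injective, by (G1) and the equality $F(K)=F(K^\natural)$.

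An element $x\in F(V^\natural)$ comes from some $a\in F(A)$, where $A\subset V^\natural$ is finite free over $V$ of $p$-power rank $d$. The fields $K$ and $\operatorname{Frac}A$ have the same perfect closure, so $a|_{\operatorname{Frac}A}$ comes from some $y\in F(K)$. Then $d^{-1}\operatorname{Tr}_{A/V}(a)$ restricts to $y$ in $F(K)$. Its image in $F(V^\natural)$ therefore agrees with $x$ in $F(K^\natural)$, and so equals $x$ by (G1). Apply part 1. ∎

**Proof of Theorem C.** Every hvr $V$ over $S$ has residue characteristic $0$ or $l$, and $V=V^\natural$.

Let $E_0\subset M$ be finite over $K$. Let $L$ be its Galois closure, with group $G$ and inertia group $N$. By (V2) and (V3), $N_1=1$, so $N$ is abelian. The $l$-primary part of $N$ is then normal in $G$, so it is trivial by (V3). Thus $|N|$ is prime to $l$.

Put $E=L\cap M$. This field contains $E_0$, and it equals $L^P$ for a Sylow $l$-subgroup $P$ of $G$. Such fields $E$ are cofinal in (1).

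Let $D=E^{\otimes n}$ with $n\ge1$. Each field factor of $D$ has the form $L^H$ with $H$ an $l$-group, so $H\cap N=1$. By (V2), $V_{E\otimes D}$ is finite étale over $V_D$, and it is free of rank $[E:K]$.

For a map $D\to D'$ between such algebras, $V_{E\otimes D}\otimes_{V_D}V_{D'}$ is finite étale over a normal ring. It is therefore normal, and so equals $V_{E\otimes D'}$. Hence the étale traces are natural in $D$.

Lemma 6 with $m=1$ and Theorem A give $H^n_{\rm ldh}(V,F)=0$ for $n>0$. Apply Lemma 1. ∎

## 5. Proof of Theorem D

Let $k=\overline{\mathbb F}_p$, $V=k[[t]]$, $K=k((t))$ and $S=\operatorname{Spec}V$. Let $\overline V$ be the integral closure of $V$ in an algebraic closure $\overline K$. Its residue field is $k$.

For $T\in\mathrm{Sch}_S$ there is a specialisation map $\mathrm{sp}:T(\overline V)\to T(k)$ on points over $S$. Define
$$\Sigma(T)=\{Z\subset T(\overline V): Z\text{ is finite and nonempty, and sp is constant on }Z\}.$$
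Taking images makes $\Sigma$ a covariant functor, and it preserves disjoint unions. So
$$\Phi(T)=\operatorname{Maps}(\Sigma(T),\Lambda)$$
is a presheaf.

### Kelly's hypotheses

*Universal homeomorphisms.* A universal homeomorphism is integral, and it is bijective on $\overline K$-points and $k$-points. It is therefore bijective on $\overline V$-points, and induces a bijection on $\Sigma$.

*Condition (G2).* Closed immersions induce injections on $\Sigma$, hence surjections on $\Phi$. Every surjection of $V$-algebras is a filtered colimit of surjections of finitely generated $V$-algebras. This gives (G2).

*Traces.* Let $f:T'\to T$ be finite, flat and surjective. Let $Z\in\Sigma(T)$ have specialisation $x$. For $y\in T'(k)$ above $x$, let $m_f(y)$ be the length of the fibre $T'_x$ at $y$, and put
$$Z_y=\{z'\in T'(\overline V):f(z')\in Z,\ \mathrm{sp}(z')=y\}.$$

The pullback of $T'$ along any $z\in Z$ is the spectrum of a product of finite free local $\overline V$-algebras, indexed by the points $y$. Each factor has at least one $\overline V$-point, and only finitely many. So $Z_y\in\Sigma(T')$ and $f(Z_y)=Z$. Define
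$$(\operatorname{Tr}_f\varphi)(Z)=\sum_{y\mapsto x}m_f(y)\,\varphi(Z_y).$$

We check Kelly's four axioms.

* *Additivity* is immediate.
* *Degree* follows from $f(Z_y)=Z$ and $\sum_y m_f(y)=\deg f$.
* *Transitivity* follows from $m_{fg}(w)=m_f(g(w))\,m_g(w)$ and $(Z_{g(w)})_w=Z_w$.
* *Base change.* Let $T_1\to T$ send $Z_1\in\Sigma(T_1)$, with specialisation $x_1$, onto $Z$. The points of $T_1\times_TT'$ above $x_1$ are the pairs $(x_1,y)$, with multiplicities $m_f(y)$. Moreover $(Z_1)_{(x_1,y)}=Z_1\times_ZZ_y$, whose image in $T'(\overline V)$ is $Z_y$.

### Failure of comparison

Since $V$ is an hvr, $H^0_{\rm cdh}(S,\Phi_{\rm cdh})=\Phi(V)=\Lambda$, and every cdh-sheaf has vanishing higher cohomology on $S$.

Let $\Gamma=\operatorname{Gal}(K^{\rm sep}/K)$, and let $M_0\subset K^{\rm sep}$ be the fixed field of a Sylow pro-$l$ subgroup. Invariance under universal homeomorphisms lets us omit the perfect closure in Theorem A. Thus
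$$H^n_{\rm ldh}(S,\Phi_{\rm ldh})=\varinjlim_{E\subset M_0}H^n\big(C^\bullet(E/V,\Phi)\big).$$

Put $X=\operatorname{Hom}_K(E,K^{\rm sep})$. The ring $V_{E^{\otimes(n+1)}}$ is finite over $V$, and its set of $\overline V$-points is $X^{n+1}$. Two points have the same specialisation exactly when they lie in the same $\Gamma$-orbit. So $C^n(E/V,\Phi)$ consists of the functions on the nonempty subsets of $X^{n+1}$ that lie in a single $\Gamma$-orbit. The cofaces are induced by taking images under the projections.

**Degree 0.** Take $E=K(t^{1/r})$ for a prime $r\neq p,l$. This is Galois of degree prime to $l$, so it lies in $M_0$. Every orbit in $X^2$ is the graph of a bijection, so $Z\mapsto|Z|$ is a $0$-cocycle.

This cocycle is nonconstant. It remains nonconstant for larger $E$, because each subset of $X$ is the image of its preimage. The image of $\Phi(V)$ consists of the constants, so the comparison map is not surjective in degree $0$.

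**Degree 1.** Choose a finite subfield $\mathbb F\subset k$ containing $\mu_l$. The group $G=\mathbb F\rtimes\mu_l$ acts faithfully on $L=k((u))$ by the substitutions $u^{-1}\mapsto\zeta u^{-1}+b$. Its fixed field is a Laurent series field over $k$, which we identify with $K$.

Take $E=L\cap M_0$, the fixed field of a subgroup of order $l$. Then $X\cong\mathbb F$ with the affine action of $G$. In particular, $G$ acts freely on $X^2$ off the diagonal.

Fix distinct $x_0,x_1\in X$. For a nonempty subset $A\subset G$ and $x\in X$, put
$$\psi(A,x)=\begin{cases}1&\text{if }A=G\setminus\{g\}\text{ for some }g\text{ with }gx=x_1,\\0&\text{otherwise.}\end{cases}$$
Then $\psi(Ag^{-1},gx)=\psi(A,x)$ for all $g\in G$. Define a $1$-cochain by
$$c\big(A\cdot(y_0,y_1)\big)=\psi(A,y_1)-\psi(A,y_0).$$

This is well defined. On the diagonal it is zero. Off the diagonal, a presentation $A\cdot y$ is unique up to replacing $(A,y)$ by $(Ag^{-1},gy)$. Evaluating $\delta c$ on $A\cdot(y_0,y_1,y_2)$ gives a telescoping sum, so $c$ is a cocycle. For $A=G\setminus\{1\}$ we have
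$$c\big(A\cdot(x_0,x_1)\big)=1.$$

We show that $c$ never becomes a coboundary. Let $E\subset E'\subset M_0$ with $E'/K$ finite, and put $X'=\operatorname{Hom}_K(E',K^{\rm sep})$. Choose lifts $x_0',x_1'\in X'$ of $x_0,x_1$. Let $\widetilde A\subset\Gamma$ be the preimage of $G\setminus\{1\}$, and put
$$Z'=\widetilde A\cdot(x_0',x_1').$$
The pullback of $c$ takes the value $1$ on $Z'$.

The stabiliser of $x_i'$ in $\Gamma$ has index prime to $l$, so its image in $G$ is nontrivial. Each of its cosets therefore meets $\widetilde A$, which means that $\widetilde A x_i'=X'$. Both faces of $Z'$ are thus equal to $X'$, and every coboundary vanishes on $Z'$.

So $c$ defines a nonzero class in $H^1_{\rm ldh}(S,\Phi_{\rm ldh})$. ∎

## 6. Proof of Theorem E

Restriction of scalars gives traces on $K$-theory with any coefficients, in the sense of §4. They are compatible with the coefficient exact sequences.

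We need one formula. Let $W$ be a valuation ring with fraction field $\Omega$. Let $A$ be a finite free $W$-algebra such that all residue fields of $A\otimes\Omega$ equal $\Omega$. Then
$$\operatorname{Tr}_{A/W}=\sum_{\chi:A\to W}m_\chi\,\chi_*\ :\ \mathsf K_q(A)\to\mathsf K_q(W),\tag{4}$$
where $\chi$ runs over the $W$-algebra maps and $m_\chi$ is the dimension of the corresponding local factor of $A\otimes\Omega$.

To prove this, intersect $A$ with a composition series of the module $A\otimes\Omega$. The resulting ideals of $A$ are direct summands as $W$-modules, by (V1). The successive quotients are free of rank one over $W$, with $A$ acting through the maps $\chi$. Tensoring this filtration with finitely generated projective $A$-modules gives a filtration of the restriction functor. Quillen's additivity theorem [Qu, §3] then gives (4).

Let $F=\mathsf K_q\otimes\Lambda$, let $T\subset F$ be its torsion subpresheaf, and put $U=F/T$.

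*Step 1: $F(V)=F(V^\natural)$ for every hvr $V$.* We may assume that $V$ has characteristic $p>0$. The ring $V^\natural$ is a filtered union of finite free $V$-algebras $A$ of $p$-power rank. Their traces give injectivity.

For $a\in F(A)$, apply (4) to $A\otimes_VV^\natural$ over $V^\natural$. This gives
$$\operatorname{Tr}_{A/V}(a)|_{V^\natural}=(\operatorname{rank}A)\,a|_{V^\natural},$$
which proves surjectivity. The same bijectivity follows for $T$ and $U$.

*Step 2: $U$ satisfies (Bir).* Let $A\subset A'$ be orders in $E$, and let $L/K$ be a finite extension splitting $E$. The ring $V_L$ is a filtered union of finite free $V$-algebras, so traces show that $\mathsf K_q(V)\otimes\mathbb Q\to\mathsf K_q(V_L)\otimes\mathbb Q$ is injective.

By (4), both traces of $a\in\mathsf K_q(A)$ become $\sum_{\chi:E\to L}\chi_*(a)$ over $V_L$. So $\mathsf K_q\otimes\mathbb Q$ satisfies (Bir), and so does its subpresheaf with traces $U$.

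*Step 3: $T$ satisfies (Bir).* The presheaf $T$ is a quotient, compatibly with traces, of $\mathsf K_{q+1}(-;\mathbb Q/\Lambda)$. Since $l$ is invertible, Gabber's rigidity theorem [Ga] says that the latter has the same value on a henselian local ring as on its residue field. Traces show that its value on a field injects into its value on the perfect closure.

So $\mathsf K_{q+1}(-;\mathbb Q/\Lambda)$ satisfies (G0), and hence (Bir) by Theorem B(2). The identity (Bir) passes to the quotient $T$.

By Theorem B(1), both $T$ and $U$ satisfy comparison. By the five lemma, so does $F$.

Finally, let $S$ be noetherian and finite dimensional. Then $\mathsf{KH}\otimes\Lambda$ is a cdh-sheaf of spectra [Ci], and it is the limit of its cdh-Postnikov tower [EHIK1, Thm. B]. On valuation rings, $\mathsf K$ agrees with $\mathsf{KH}$ and is connective [KM, Thm. 1.3]. The layers of the tower are therefore
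$$R\Gamma_{\rm cdh}(-,\mathsf K_q\otimes\Lambda)[q]\simeq R\Gamma_{\rm ldh}(-,\mathsf K_q\otimes\Lambda)[q],\qquad q\geq0.$$
These satisfy ldh-hyperdescent, a property preserved by extensions and limits. ∎
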